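# Exact conductance and saturation lengths of metallic carbon nanotubes dipped into a metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of an armchair nanotube dipped into a free electron metal, for any radius, coupling strength and dipped length. For wide tubes in mercury, the saturation lengths of both the $\pi$ and the $\pi^*$ modes grow exponentially with the radius, at rates that we give explicitly. The sign of the band shift caused by the metal decides which mode saturates first. At vanishing coupling the $\pi^*$ mode is three times faster than the $\pi$ mode, contrary to the order found in earlier numerical work. We also obtain the weak coupling conductance curve for every metallic chirality and any cap. Its intermediate plateau lies at $2e^2/h$ only if the tip does not mix the two modes. An experimental test is proposed.

---

Multiwall nanotubes lowered into liquid mercury show conductance steps close to $G_0=2e^2/h$ [1], although a metallic wall has two modes and could carry $2G_0$. Choi *et al.* [2] attributed the step to the $\pi^*$ mode of an armchair tube, and Anantram [3] to the $\pi$ mode. Mingo and Han [4] then computed the conductance of each mode as a function of dipped length. They concluded that, at weak coupling and for diameters of about 5 nm or more, the $\pi$ mode saturates near $G_0$ while the $\pi^*$ mode stays undetectable. Their results were numerical, for the (10,10) and (40,40) tubes and lengths up to 200 Å, and gave no law for the saturation lengths.

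The role of wave vector conservation at such contacts was pointed out in refs. [5–7]. Anantram, Datta and Xue [7] found numerically that it lowers the transmission as the diameter grows, and ref. [3] mentions an unpublished Bessel function argument by Datta. The analytical treatments known to us leave this effect out. Ref. [8] solves a cylindrical contact without the honeycomb lattice. Ref. [9] solves a chain in which each atom leaks into its own reservoir, and obtains a contact length independent of diameter. A recent analytical model [10] addresses semiconducting channels.

Here we keep both the lattice and the cylindrical metal, and obtain three results. The first is the exact conductance of any armchair tube, Eqs. (8) and (9). The second is its wide tube limit at finite coupling, Eqs. (10)–(13). The third is the weak coupling conductance for all metallic chiralities, Eqs. (15)–(17). They show that the conclusion of ref. [4] requires a downward shift of the bands, and that at any fixed dipped length the $\pi$ saturation is lost as the tube gets wider.

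We use three configurations. In the "slab" configuration an infinite tube crosses a metal that occupies $0<z<l$. This is the infinite configuration of ref. [4]. The "closed" configuration is the same, except that the tube ends at the far face of the slab. In the "semi-infinite" configuration the metal occupies $z>0$ and the tip of the tube is at depth $l$. The first two are treated at finite coupling, and the third at weak coupling only.

The tube has radius $r_0$, one orbital per atom, nearest neighbor hopping $-t$ and lattice constant $a=2.46$ Å. The metal lies at $r>\rho=r_0+d$ and has hard walls. Its Fermi energy is 7.13 eV, so $k_F=1.368$ Å$^{-1}$. This is smaller than the distances from the center of the graphene zone to its corner and to its edge,

$$K=4\pi/3a=1.703\ \text{Å}^{-1},\qquad k_M=\sqrt3K/2=1.475\ \text{Å}^{-1}.$$

A metal wave with angular momentum $m$ and axial wave number $Q_z$ is labeled by $\mathbf Q=(Q_\theta,Q_z)$, with $Q_\theta=m/r_0$. Following Bardeen [11], its matrix element with an atom is its radial derivative at the facing point of the wall, times a form factor. We take the form factor to be the Fourier transform of any smooth isotropic function of finite range. Its square, including constants, is called $W(Q)$, and we assume $W>0$ for $Q\le 2K$.

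The sum over radial states gives the logarithmic derivative of the outgoing wave:

$$\sigma(\mathbf Q)=-W(Q)\,[\beta+\Lambda(\mathbf Q)],\qquad \Lambda=\frac{qH_m'(q\rho)}{H_m(q\rho)},\qquad q=\sqrt{k_F^2-Q_z^2}. \tag{1}$$

Here $H_m$ is the Hankel function of the first kind. The real constant $\beta$ depends on the high energy cutoff and is left arbitrary. We also allow a uniform potential $V$ on the dipped atoms. In the slab, the self energy between dipped atoms is then

$$\Sigma_{ij}=V\delta_{ij}+\frac{A_c}{\pi r_0 l}\sum_{m}\sum_{\nu\ge1}\sigma\!\left(\frac m{r_0},\frac{\nu\pi}{l}\right)e^{im(\theta_i-\theta_j)}\sin\frac{\nu\pi z_i}{l}\sin\frac{\nu\pi z_j}{l}, \tag{2}$$

with $A_c=\sqrt3a^2/2$. For the semi-infinite metal, $l^{-1}\sum_\nu$ becomes $\pi^{-1}\int_0^\infty dQ_z$.

Leakage is governed by $\operatorname{Im}\Lambda$. It vanishes for $|Q_z|>k_F$, and otherwise the Wronskian of the Bessel functions gives

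$$\operatorname{Im}\Lambda=\frac{2}{\pi\rho\,|H_m(q\rho)|^2}. \tag{3}$$

We shall need the standard large order expansions [12]. With $x=q\rho$ and $m>0$ (the sign of $m$ is immaterial), they read

$$\rho\Lambda=-\sqrt{m^2-x^2}\,[1+O(1/m)],\qquad \rho\operatorname{Im}\Lambda=\sqrt{m^2-x^2}\;e^{-2\Phi}[1+O(1/m)], \tag{4}$$

where $\Phi=m\operatorname{arccosh}(m/x)-\sqrt{m^2-x^2}$. Both hold uniformly for $0<x/m\le1-\delta$, with $\delta>0$ fixed. The first also holds uniformly for imaginary $x$, and in small complex neighborhoods of these two ranges away from $x=0$. For $m=0$ one has $|\Lambda-iq|\le C/\rho$.

Since $\partial\Phi/\partial x=-\sqrt{m^2-x^2}/x$, a wave with $Q>k_F>|Q_z|$ has, as $r_0\to\infty$,

$$\operatorname{Im}\Lambda\simeq\kappa\,e^{2\kappa d-2r_0S},\qquad \kappa=\sqrt{Q^2-k_F^2},\qquad S(\mathbf Q)=|Q_\theta|\operatorname{artanh}\frac{\kappa}{|Q_\theta|}-\kappa . \tag{5}$$

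This is tunneling through the centrifugal barrier in the metal, as for a whispering gallery mode. The series $S=\sum_{n\ge1}\kappa^{2n+1}/[(2n+1)Q_\theta^{2n}]$ shows that $S$ is positive, increases with $\kappa$ at fixed $Q_\theta$, and decreases with $|Q_\theta|$ at fixed $\kappa$.

Let us begin with an $(N,N)$ tube that is neutral outside the metal. Its atomic rings lie at $z_j=ja/2$. We take $l=La/2$, so that the rings $j=1,\dots,L-1$ are dipped. We write $s=-1$ for the $\pi$ mode, $s=+1$ for the $\pi^*$ mode, and $\varphi=ka/2$ for the phase per ring. Define

$$\Sigma_s(k)=V+\sum_{p+h\ \mathrm{odd}}\Big[1-s\cos\frac{2\pi p}{3}\Big]\,\sigma\Big(pk_M,\;k+\frac{2\pi h}{a}\Big), \tag{6}$$

where $p$ and $h$ run over the integers, and

$$D_s(\varphi)=2\cos\varphi-1-\frac{s\operatorname{Re}\Sigma_s+i\operatorname{Im}\Sigma_s}{t}. \tag{7}$$

In the closed configuration, the conductance from mode $s$ to the metal is exactly

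$$G_s=G_0A(y),\qquad A(y)=\frac{2\sqrt3\operatorname{Im}y}{|y-e^{-i\pi/3}|^2},\qquad y=-\frac2L\sum_{n=1}^{L-1}\frac{\sin^2\varphi_n}{D_s(\varphi_n)}, \tag{8}$$

with $\varphi_n=n\pi/L$. In the slab configuration it is

$$G_s=\frac{G_0}{2}\,[A(y_{\rm odd})+A(y_{\rm even})],\qquad y_{\rm odd\,(even)}=-\frac4L\sum_{n\ \rm odd\,(even)}\frac{\sin^2\varphi_n}{D_s(\varphi_n)}. \tag{9}$$

The measured conductance is $G_++G_-$.

These formulas hold because the tube and the metal share the same standing waves. The atoms of ring $j$ sit at $\theta=(2\pi/N)(\pm\frac16+\frac j2+\text{integer})$, where the sign labels the sublattice. Rotations by $2\pi/N$ and the reflection $\theta\to-\theta$ decouple two states per ring from each other and from all the rest. The $\pi$ state has amplitude $(-1)^j/\sqrt{2N}$ on every atom, and the $\pi^*$ state has an extra sign on one sublattice. Each set forms a chain with Hamiltonian $st(\psi_j-\psi_{j+1}-\psi_{j-1})$, whose band crosses the Fermi level at $\varphi=\pi/3$, that is, at $k=K/2$.

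Only the harmonics $m=pN$ overlap with these ring states. The squared overlap is $N[1-s\cos(2\pi p/3)]$, and the overlap carries the sign $(-1)^{(p+1)j}$. Now $A_c=\pi r_0a/N$, and

$$(-1)^{(p+1)j}\sin\frac{\nu\pi j}{L}=\sin\frac{[\nu+(p+1)L]\pi j}{L}.$$

Each term of the sum in Eq. (2) is therefore zero or proportional to the projector on one standing wave $\sqrt{2/L}\,\sin j\varphi_n$. Collecting the terms with the same $n$, and using that $\sigma$ is even in $Q_z$, gives the eigenvalue $\Sigma_s(n\pi/l)$. The same standing waves diagonalize the hopping among the dipped rings.

For $s=-1$ we take the complex conjugate of the Schrödinger equation, which changes no probability. Both chains then obey

$$(\hat D\psi)_j=-\psi_0\delta_{j,1}-\psi_L\delta_{j,L-1}$$

inside the metal, where $\hat D$ has eigenvalues $D_s(\varphi_n)$. For $j\le1$, both have $\psi_j=e^{i\pi j/3}+\mathcal R e^{-i\pi j/3}$. Setting $\psi_L=0$ gives $\psi_1=y\psi_0$, so that

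$$\mathcal R(y)=-\frac{y-e^{i\pi/3}}{y-e^{-i\pi/3}},\qquad 1-|\mathcal R|^2=A(y).$$

This is Eq. (8). In the slab, the solutions with $\psi_L=\pm\psi_0$ select odd or even $n$. Their half sum describes incidence from one side, which gives Eq. (9). The conductance through the slab is $G_0|\mathcal R(y_{\rm odd})-\mathcal R(y_{\rm even})|^2/4$.

We now turn to wide tubes, keeping $W$, $\beta$, $V$ and $d$ fixed. Let $D_s^\infty$ denote Eq. (7) with $\Lambda$ replaced by its value for a flat wall, $i\sqrt{k_F^2-Q^2}$. Because $k_F<k_M$, only the $p=0$ terms can then be complex, and they are absent for $s=+1$. Thus $D_+^\infty$ is real, and $D_-^\infty$ is real for $k<k_c=2\pi/a-k_F=1.186$ Å$^{-1}$.

We assume that each mode still propagates inside the metal. Precisely, $D_s^\infty$ must have a single zero in $0\le\varphi\le\pi$, located at $0<k<k_c$, with negative slope. This is true of the bare bands, and so holds over a finite range of couplings. It fails when the $\pi$ band is pushed entirely below the Fermi level, the strong coupling regime of ref. [4], where Eqs. (8) and (9) still apply.

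For large $N$, $D_s$ then has one nearby complex zero, $\tilde k_s=k_s+i/2\lambda_s$. As $N$ and $L$ tend to infinity, at any relative rate, Eq. (8) becomes

$$G_s=G_0\,A\big(c_s-b_s\cot\tilde k_sl\big)+o(1). \tag{10}$$

The constants are

$$b_s=\frac{2\sin^2\varphi}{|dD^\infty_s/d\varphi|}\bigg|_{D_s^\infty=0},\qquad c_s=-\frac2\pi\,\mathrm{P}\!\!\int_0^\pi\frac{\sin^2\varphi}{D_s^\infty(\varphi)}\,d\varphi . \tag{11}$$

In Eq. (9), $y_{\rm odd}$ and $y_{\rm even}$ are likewise replaced by $c_s+b_s\tan(\tilde k_sl/2)$ and $c_s-b_s\cot(\tilde k_sl/2)$. The saturation length $\lambda_s$ is given by

$$\frac1{\lambda_s}\simeq\frac{2(2+s)\,W(Q_s)\,\kappa_s}{\hbar v_s}\,e^{2\kappa_sd}\,e^{-2r_0S(\mathbf Q_s)},\qquad \mathbf Q_s=(k_M,k_s), \tag{12}$$

where $\kappa_s=(Q_s^2-k_F^2)^{1/2}$ and $\hbar v_s=t|dD_s^\infty/dk|$ at the zero. The relative error vanishes as $N\to\infty$.

Both lengths diverge exponentially with the radius. No band shift can bring $S$ below $S(k_M,0)=0.028$ Å$^{-1}$. Their ratio obeys

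$$\ln\frac{\lambda_{\pi^*}}{\lambda_\pi}=2r_0\,[S(k_M,k_+)-S(k_M,k_-)]+O(1), \tag{13}$$

so the mode with the smaller axial wave number saturates first.

Which mode this is depends on a single number, the shift $\Delta$ of the Dirac point under a flat wall. At $k=K/2$, the vectors in Eq. (6) are permuted by a $120^\circ$ rotation, which changes $p$ by one modulo 3. For a flat wall $\sigma$ depends only on $|\mathbf Q|$, so the cosine terms cancel and $\Sigma_+=\Sigma_-\equiv\Delta$. Hence $D_s^\infty(\pi/3)=-s\Delta/t$. Since $D_s^\infty$ falls through its only zero, $\Delta<0$ implies $k_-<K/2<k_+$ in wide tubes, and $\Delta>0$ implies the reverse. **A downward shift therefore makes the $\pi$ mode exponentially faster than the $\pi^*$ mode, and an upward shift makes it exponentially slower.**

Equation (10) also gives the shape of the curve. For $l\ll\lambda_s$, $\tilde k_s$ can be taken as real, and

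$$G_s\le(8/\sqrt3)\,G_0\operatorname{Im}c_s+o(1).$$

This is leakage at the metal surfaces. It vanishes for the $\pi^*$ mode, and is of order $W$ for the $\pi$ mode. At larger $l$ the conductance rises, with oscillations of period $\pi/k_s$ that are damped as $e^{-l/\lambda_s}$. For $l\gg\lambda_s$ it saturates at $G_0A(c_s+ib_s)$, which tends to $G_0$ at weak coupling. For $\Delta<0$, then, the $\pi$ mode alone conducts on a flat plateau in the range $\lambda_\pi\ll l\ll\lambda_{\pi^*}$.

To prove Eqs. (10)–(12), note that $k_F<k_M$ keeps every harmonic with $p\ne0$ within the range of Eq. (4) for large $N$. Together with the estimate for $m=0$ and the rapid decay of $W$, this gives $D_s\to D_s^\infty$ uniformly on $[0,\pi]$. No branch point $q=0$ lies at the zero of $D_s^\infty$, since $k_s<k_c<k_F$. The convergence is therefore also uniform, for the analytic continuations, on a small disc around that zero. By Rouché's theorem the disc contains exactly one zero $\tilde\varphi=\tilde k_sa/2$ of $D_s$. Write

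$$\frac1{D_s(\varphi)}=\frac{Z}{2\cos\varphi-2\cos\tilde\varphi}+B(\varphi),\qquad Z=-\frac{2\sin\tilde\varphi}{D_s'(\tilde\varphi)}. \tag{14}$$

The remainder $B$ has no pole in the disc. It converges uniformly to a continuous function, outside the disc directly and inside it by the maximum principle. Its contribution to $y$ is a Riemann sum, and so tends to an integral however $L$ and $N$ grow.

The first term of Eq. (14) describes a uniform chain, whose solution with $\psi_L=0$ is $\psi_j=\sin(L-j)\tilde\varphi$. Its contribution to $y$ is therefore exactly

$$Z\,\psi_1/\psi_0=Z(\cos\tilde\varphi-\sin\tilde\varphi\cot L\tilde\varphi).$$

The coefficient $Z\sin\tilde\varphi$ tends to $b_s$. The remaining terms tend to $c_s$, because the principal value integral of the pole term in Eq. (11) equals the limit of $Z\cos\tilde\varphi$. The reflection amplitude is a Möbius function of $-\cot L\tilde\varphi$. Its coefficients converge, and its pole stays away from the closed upper half plane, where $-\cot L\tilde\varphi$ lies. It thus converges uniformly, even where the cotangent is large. This proves Eq. (10). For the slab one uses instead the cosine and sine of $(j-L/2)\tilde\varphi$.

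Finally, $\operatorname{Im}\Sigma_s$ is exponentially small at the real zero of $\operatorname{Re}D_s$, while the derivatives of $D_s$ stay bounded in a smaller disc. Expanding about that zero gives $1/\lambda_s\simeq2|\operatorname{Im}\Sigma_s|/\hbar v_s$. For $k_s<k_c$, the only terms of Eq. (6) with an imaginary part have $h=0$ and odd $p$. By Eq. (4), those with $|p|\ge3$ are exponentially smaller than those with $p=\pm1$. The latter have total weight $2+s$, and Eq. (5) gives Eq. (12).

Let us next consider a metallic tube of any chirality $(n_1,n_2)$, in the semi-infinite configuration. Let the Fermi level $E$ lie in the window where only two modes propagate. We require $E\neq0$, except for armchair tubes. The two incident Bloch waves $u_\pm$ belong to opposite valleys. The tip may be any termination or cap that binds no state at $E$. It reflects $u_\pm$ into the waves $u_\pm^*$ with a unitary $2\times2$ matrix $U$. We call $P=|U_{+-}|^2$ the probability that it converts one mode into the other.

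Multiply $W$ and $V$ by $\epsilon$, and let $\epsilon\to0$ with $\epsilon l$ fixed. Then

$$\frac{G}{G_0}\to2-(1-P)\big(e^{-2l/\lambda_+}+e^{-2l/\lambda_-}\big)-2P\,e^{-l/\lambda_+-l/\lambda_-}, \tag{15}$$

$$\frac1{\lambda_\pm}=\frac{2\epsilon}{\hbar v_\pm}\sum_{\mathbf Q}F_\pm(\mathbf Q)\,W(Q)\,\operatorname{Im}\Lambda(\mathbf Q). \tag{16}$$

Here $v_\pm$ is the band velocity, and $\mathbf Q$ runs over the wave vector of $u_\pm$ plus the graphene reciprocal lattice. The weight is $F=|c_A+c_B|^2$, where $u_\pm$ is written as $c_{A,B}\,e^{i\mathbf Q\cdot\mathbf r}$ on the two sublattices, with $|c_A|^2+|c_B|^2=1$.

For wide tubes the sum can be evaluated. Let $\chi$ be the chiral angle, from $0$ for zigzag to $30^\circ$ for armchair. Let $\hbar v=\sqrt3ta/2$ and $\eta=Er_0/\hbar v$, so that $|\eta|<1$. At fixed $\chi$ and $\eta$, and absorbing $\epsilon$ into $W$,

$$\frac1{\lambda_\pm}\simeq\frac{2gW(K)\kappa}{\hbar v}\,(1\pm\sin\chi)\,\exp\!\left[2\kappa d-2r_0S_\chi\mp\frac{2\eta\,\kappa K\sin\chi}{k_F^2-K^2\sin^2\chi}\right]. \tag{17}$$

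Here $\kappa=\sqrt{K^2-k_F^2}=1.014$ Å$^{-1}$ and $S_\chi=S(K\cos\chi,K\sin\chi)$. The factor $g$ is 2 for armchair tubes and 1 otherwise. The exponent $S_\chi$ rises from 0.154 Å$^{-1}$ for zigzag to 0.230 Å$^{-1}$ for armchair tubes. The saturation lengths thus grow tenfold for each 1.5 nm of diameter in the first case, and for each 1.0 nm in the second.

For armchair tubes, Eq. (17) gives

$$\lambda_{\pi^*}/\lambda_\pi\simeq\tfrac13\,e^{3.0\,\eta}.$$

At neutrality the $\pi^*$ mode leaks three times faster than the $\pi$ mode. Both escape through the same harmonics $m=\pm N$, and the $\pi^*$ pattern has the larger overlap with them. The $\pi$ mode is the faster one only for $\eta>0.36$.

When the two lengths are well separated, Eq. (15) has an intermediate plateau at $(1+P)G_0$. A plateau at $G_0$ requires $P=0$, which a mirror symmetric tip guarantees on an armchair tube.

Other tubes are forced to the opposite extreme. Let $n_0=\gcd(n_1,n_2)$. Under a rotation by $2\pi/n_0$, the two valleys acquire the phases $\exp[\pm2\pi i(n_1-n_2)/3n_0]$. These differ unless 3 divides $(n_1-n_2)/n_0$. When they differ, a rotationally symmetric tip must preserve the valley, and so $P=1$. Such tubes, which include all metallic zigzag ones, rise to $2G_0$ along a single exponential with no intermediate plateau.

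Equation (15) follows by averaging the equation $\psi=\psi_{\rm in}+\epsilon\,\hat g\,\hat\Sigma\psi$, where $\hat g$ is the Green function of the isolated tube with its tip. The operator $\hat\Sigma$ is bounded uniformly in $l$, because $\sigma$ is continuous and decays rapidly. The kernel of $\hat g$ consists of products of propagating waves, plus terms that decay exponentially with the separation or with the distance from the tip.

Suppose that $\psi$ has bounded mean square over the dipped atoms. The decaying terms then contribute a mean square that vanishes with $\epsilon$. What remains has the form

$$\psi=\sum_{\alpha=\pm}\big[f_\alpha(\epsilon z)\,u_\alpha+h_\alpha(\epsilon z)\,u_\alpha^*\big].$$

With $u_\alpha$ normalized per unit length, the change of $f_\alpha$ across an interval is $-(i\epsilon/\hbar v_\alpha)\sum_ju_\alpha^*(j)(\hat\Sigma\psi)_j$, summed over the atoms in that interval. The same holds for $h_\alpha$, with the opposite sign and with $u_\alpha$ in place of $u_\alpha^*$. By the Cauchy–Schwarz inequality, these changes are at most $C\sqrt{\epsilon\,\delta z}$ over intervals $\delta z\geq a$. The envelopes therefore converge uniformly along subsequences, on which we may also let the propagation phases to the tip converge.

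The Fourier transform of each modulated wave concentrates at its Bloch wave vector. Since $\sigma$ is continuous, $\hat\Sigma$ acts on the wave, in mean square, by its value at that wave vector. The wall at $z=0$ adds the same operator acting on a mirror image wave. That wave is supported in $z<0$, so its contribution in $z>0$ vanishes in mean square. Cross terms among the four waves average to zero, because they have different wave vectors or opposite mirror parity.

The limiting envelopes thus satisfy

$$\hbar v_\alpha f_\alpha'=-i\Sigma_\alpha f_\alpha,\qquad \hbar v_\alpha h_\alpha'=i\Sigma_\alpha h_\alpha,\qquad \Sigma_\alpha=V+\sum_{\mathbf Q}F_\alpha\,\sigma .$$

The incident wave fixes $f(0)$, and at the tip $h=Uf$ up to the propagation phases. Without an incident wave the only solution is zero. Applying this fact to $\psi$ divided by its root mean square rules out an unbounded $\psi$, which justifies our supposition. Along every subsequence the reflection probabilities tend to $|U_{\alpha\alpha'}|^2e^{-l/\lambda_\alpha-l/\lambda_{\alpha'}}$, and Eqs. (15) and (16) follow.

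For Eq. (17), consider the neighborhood of a zone corner. There the Hamiltonian is $\hbar v(p_\parallel\tau_x+p_\perp\tau_y)$, where $\tau_{x,y}$ act on the sublattices and $p_\parallel$ is measured along the corner vector. So $F=1+\langle\tau_x\rangle$ is one plus the cosine of the angle between the velocity and that vector. This interference factor is familiar from photoemission on graphite [13].

Among the corners, $S$ is smallest for the one with the largest $|Q_\theta|$, and two corners tie only in armchair tubes. All longer vectors have $Q\geq2K-O(1/r_0)$, and they either do not leak or have $S>1.7$ Å$^{-1}$. The dominant vectors are therefore $\mathbf Q=(\pm K\cos\chi,\ \pm K\sin\chi+\eta/r_0)$, with $F=1\pm\sin\chi$. Inserting them in Eq. (5), and using $\partial S/\partial Q_z=\kappa Q_z/q^2$, gives Eq. (17).

We can now compare with ref. [4]. Its matrix elements are not listed, so the following figures are rough estimates from our formulas and not a reproduction of its curves. We take $t=2.7$ eV, $d=1.5$ Å and a constant $W$. A flat wall gives an on-site broadening $A_cWk_F^3/6\pi$, and the value of 0.5 eV quoted in ref. [4] fixes $W\approx0.7$ eV Å.

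We also replace $\operatorname{Re}\Sigma_s$ by the constant $\Delta$ and neglect surface leakage. Then $c_s+ib_s=e^{i\varphi_s}$, with $2\cos\varphi_s=1+s\Delta/t$. The reported saturation value of $0.95G_0$ corresponds to a downward shift $\Delta\approx-1.4$ eV. Using Eq. (4) for $\operatorname{Im}\Lambda$, we find:

| Tube | $\Delta$ (eV) | $\lambda_\pi$ | $\lambda_{\pi^*}$ |
|---|---|---|---|
| (40,40) | $0$ | 7 μm | 2 μm |
| (40,40) | $-1.4$ | 10 nm | over 1 m |
| (40,40) | $-1.6$ | 5 nm | over 1 m |
| (110,110) | $-1.4$ | 60 μm | over 1 m |

With this one fitted shift, the second row accounts for the saturation of the $\pi$ mode on a scale of 100 Å and for the absence of the $\pi^*$ mode. The third row accounts for the reported factor of about 2 when the Fermi level moves by 0.2 eV, including its direction. Ref. [4] linked the fast $\pi$ saturation to the downward shift, through an enhanced density of states. That effect enters Eq. (12) only through $v_s$, and the main effect of the shift is to lower the centrifugal barrier. Ref. [4] also finds the $\pi$ mode faster in a (10,10) tube at $d=3.5$ Å. In the present model this would require an appreciable real self energy at that separation as well, which we cannot check.

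These results suggest measuring the saturation length on tubes of known structure, with diameters of a few nanometers. For a clean contact its logarithm should be linear in the diameter, with slope $S$. Doping a mirror symmetric armchair tube through the point $\lambda_\pi=\lambda_{\pi^*}$ should erase the plateau near $G_0$ and then restore it, now carried by the other mode. A symmetrically terminated zigzag tube should show no such plateau.

The last row of the table refers to a diameter of 15 nm. Saturation within 100 nm in such a tube would call for a much larger shift, or for scattering absent from the ideal model, such as interface disorder [7]. It could also mean that the step does not come from the tube, a possibility raised by in situ experiments [14].

In summary, we have obtained the exact conductance of an armchair nanotube crossing or ending in a free electron slab, and the weak coupling conductance of every metallic nanotube dipped into a semi-infinite metal. In mercury, both modes of a wide tube escape through a centrifugal barrier, and their saturation lengths are exponential in the radius. The $\pi$ mode carries the first plateau when the metal pushes the bands down, and the $\pi^*$ mode when it pushes them up. A plateau at one conductance quantum also needs a tip that keeps the two modes apart.

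---

[1] S. Frank, P. Poncharal, Z. L. Wang and W. A. de Heer, Science **280**, 1744 (1998).

[2] H. J. Choi, J. Ihm, Y.-G. Yoon and S. G. Louie, Phys. Rev. B **60**, R14009 (1999).

[3] M. P. Anantram, Appl. Phys. Lett. **78**, 2055 (2001); cond-mat/0102366.

[4] N. Mingo and J. Han, Phys. Rev. B **64**, 201401(R) (2001); cond-mat/0110218.

[5] J. Tersoff, Appl. Phys. Lett. **74**, 2122 (1999).

[6] P. Delaney and M. Di Ventra, Appl. Phys. Lett. **75**, 4028 (1999).

[7] M. P. Anantram, S. Datta and Y. Xue, Phys. Rev. B **61**, 14219 (2000).

[8] N. A. Mortensen, K. Johnsen, A.-P. Jauho and K. Flensberg, "Contact resistance of quantum tubes," cond-mat/9907026.

[9] N. Nemec, D. Tománek and G. Cuniberti, Phys. Rev. Lett. **96**, 076802 (2006); Phys. Rev. B **77**, 125420 (2008).

[10] J. Qin and H.-S. P. Wong, arXiv:2606.16030.

[11] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961).

[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 10 and 11; *NIST Digital Library of Mathematical Functions*, §§10.17, 10.19, 10.20 and 10.41.

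[13] E. L. Shirley, L. J. Terminello, A. Santoni and F. J. Himpsel, Phys. Rev. B **51**, 13614 (1995).

[14] M. Kobylko *et al.*, Phys. Rev. B **90**, 195431 (2014).
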